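\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
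\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Young measures and the renormalized Lorentz force]{Young measures and the renormalized Lorentz force for the stochastic MHD equations at large magnetic Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ideal, passive magnetic field subject to small scale transport and stretching noise is known to develop oscillations, described by a Young measure which solves a Vlasov equation. We treat the full three-dimensional resistive MHD system, driven by a Kraichnan noise of small H\"older exponent, and show that these oscillations renormalize the Lorentz force. In the diffusive scaling limit the solutions converge, uniformly in the magnetic Reynolds number $\Rm$, to a closed mean-field system whose Lorentz force is multiplied by $(1+\Rm)^{-1/5}$. The Young measure of the field is the solution of the Vlasov equation at time $\log(1+\Rm)$. For a fixed noise and vanishing resistivity, the magnetic energy diverges while the Lorentz force disappears: the fluid moves as if there were no magnetic field.
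\end{abstract}

\maketitle

\section{Introduction}

This work computes the force exerted by a turbulent magnetic field on the fluid which carries it, in a model where the small scales of the velocity are a transport and stretching noise. The force is quadratic in the field, so it depends on the oscillations of the field as well as on its weak limit. We first recall what is known about these oscillations for a passive field, and then describe our results for the nonlinear system.

\subsection{Passive magnetic field}
Let $W$ be a divergence free Gaussian vector field on $\T^3$, Brownian in time. The model of Kazantsev and Kraichnan \cite{Kaz,Kra} is
\[
dB=\eta\Delta B\,dt+\curl(\circ\, dW\times B).
\]
Suppose that $W$ is moved to high frequencies at fixed variance, as Galeati \cite{Gal} did for scalars. Then $B$ converges weakly to the solution of an equation with an eddy resistivity and, for helical noise, an $\alpha$-effect \cite{BFL,BL}. This is the equation of mean-field electrodynamics \cite{KrRa}. In those works the stretching term is absorbed by the molecular resistivity $\eta$. This limits the ratio between eddy and molecular resistivity, which is the magnetic Reynolds number $\Rm$ of the model.

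Butori, Flandoli, Luongo and Tahraoui \cite{BFLT} took $\eta=0$ and a weaker noise, whose eddy resistivity vanishes in the limit. They proved that $B$ generates a Young measure solving the Vlasov equation
\begin{equation}\label{vlasov}
\partial_z\mu=\tfrac1{10}\Div_b\big((2|b|^2I-b\otimes b)\nabla_b\mu\big),
\end{equation}
where $z$ is a constant multiple of time. They left open the relation with the statistics of magnetic fields in turbulent plasmas. Two ingredients are missing for such a comparison. One is resistivity: under \eqref{vlasov}, $\log|b|$ is a Brownian motion with positive drift, so no steady statistics is reached. The other is the reaction of the amplified field on the fluid.

\subsection{Active magnetic field}
We include both, and study the MHD system with Lie transport noise in the sense of Holm \cite{Holm}. With $\omega=\curl u$, it reads
\begin{equation}\label{strat}
\begin{cases}
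d\omega=\curl\big((u\,dt+\circ\,dW)\times\omega\big)+\big(\nu\Delta\omega+\curl(B\cdot\nabla B)\big)dt,\\
dB=\curl\big((u\,dt+\circ\,dW)\times B\big)+\eta\Delta B\,dt.
\end{cases}
\end{equation}
The noise has the Kraichnan spectrum $|l|^{-3-\xi}$ with $\xi>0$ small, and a helicity measured by $\alpha\in\R$. We normalize its eddy diffusivity to one, so that $\Rm=1/\eta$.

As $\xi\to0$ the variance of the noise escapes to high frequencies, so this is a diffusive scaling limit. We prove that $(u,B)$ converges to the solution of
\begin{equation}\label{mf}
\begin{cases}
\partial_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar\pi=(1+\nu)\Delta\bar u+\alpha\curl\bar u+\vartheta\,\bar B\cdot\nabla\bar B,\\
\partial_t\bar B=(1+\eta)\Delta\bar B+\alpha\curl\bar B+\curl(\bar u\times\bar B),\\
\Div\bar u=\Div\bar B=0,
\end{cases}
\qquad \vartheta=(1+\Rm)^{-1/5}.
\end{equation}
The error is of order $\sqrt\xi$, \emph{uniformly in the viscosity and in the resistivity}. The factor $\vartheta$ is invisible in the It\^o--Stratonovich corrector. It comes from the Young measure of $B$, which we identify as the solution of \eqref{vlasov} started at $\delta_{\bar B(t,x)}$ and evaluated at $z=\log(1+\Rm)$. The Vlasov dynamics therefore runs across scales instead of time, and $|B|/|\bar B|$ has the same log-normal law at all places and positive times.

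We also keep the noise fixed and let $\eta\to0$. No scaling limit is then taken, and the solution stays random. We prove that
\[
\int_0^T\norm{B}_{L^2}^2\,dt=\eta^{-1+O(\xi)},\qquad \sup_{t\le T}\norm{u-u^0}_{C^{3/4}}\le\eta^{1/5-O(\xi)},
\]
where $u^0$ is the velocity obtained with \emph{no magnetic field}. The Maxwell stress diverges, but its divergent part is a pressure, and the tension of the fluctuations cancels the tension of the mean field. In the ideal limit the magnetic field is exactly passive, however strong it is initially.

The mechanism is the following. At frequency $r$ the field feels the effective resistivity $\eta+r^{-\xi}$, due to the molecules and to the smaller eddies. Larger eddies mostly sweep it. The Reynolds number of a single octave is then $O(\xi)$, whatever $\Rm$ is. Each octave performs a small step of the diffusion \eqref{vlasov}. Under this diffusion the trace of $\int b\otimes b\,d\mu$ grows like $e^{z}$, while its traceless part decays like $e^{-z/5}$. The difficulty is that the first quantity is larger than the second by a factor $\Rm^{6/5}$, so an expansion to finite order in $\xi$ cannot control the force. We construct an exact corrector for each octave, and use the symmetry of the lattice to keep the two parts separate.

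That turbulence weakens the magnetic tension was found at small $\Rm$ in \cite{Rud,RS}, and was predicted at large $\Rm$ by Kleeorin and Rogachevskii \cite{KlRo} through a formal renormalization. For a passive field, our exponents agree with the first order in $\xi$ of those computed in the physics literature \cite{Ver,LM,ALM}. On the rigorous side, Luo \cite{Luo} obtained a scaling limit for 3D MHD with pure transport noise. There is no stretching in that model, and the Lorentz force is unchanged. Agresti, Butori and Luongo \cite{ABL} treat stretching noise for a logarithmically hyperdissipative Navier--Stokes system. Bagnara, Grotto and Maurelli \cite{BGM} prove mean square estimates in negative Sobolev spaces for the ideal passive field with rough noise; see \cite{DGP,Row} for scalars. To our knowledge, a renormalization of the Lorentz force had not been proved before.

Averaging one scale at a time goes back, in this context, to Moffatt \cite{Mof}, and has been made rigorous for scalars, for instance in \cite{AV}. A matrix Brownian motion indexed by the scale appears, for a two-dimensional scalar problem, in the work of Morfe, Otto and Wagner \cite{MOW}. The use of correctors to replace one observable by another is classical in homogenization.

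Two limitations should be stated. The exponent $\xi$ must be below a small absolute constant; for $\xi>1$ the small scale dynamo of \cite{Kaz} is expected to change the picture. Moreover the noise is prescribed, so the field reacts on $u$ but not on $W$.

\subsubsection*{Plan of the Paper}
Section \ref{sec:setup} contains the setting and the main results, Theorems \ref{thm:ideal}, \ref{thm:mf} and \ref{thm:young}. Section \ref{sec:linear} gives estimates for the linear equation which are uniform in the resistivity. The Maxwell stress is renormalized in Section \ref{sec:stress}, and the main results are proved in Section \ref{sec:limit}. Appendix \ref{app:wp} deals with well-posedness, and Appendix \ref{app:phys} with some physical consequences.

\section{Functional Analytic Setup and Main Results}\label{sec:setup}

\subsection{Notation}
The torus $\T^3=\R^3/(2\pi\Z)^3$ carries the normalized Lebesgue measure, $\langle f,g\rangle=\int fg\,dx$, and $\Z^3_0=\Z^3\setminus\{0\}$. A vector field is called \emph{solenoidal} if it is real, divergence free and of zero mean. For a $3\times3$ matrix $S$ we write $S[b]=b\cdot Sb$, we denote by $|S|$ its operator norm, and by $S^\circ$ its symmetric traceless part. A \emph{symbol} is a matrix valued function $q$ on $\Z^3_0$. We set $q(0)=0$ and identify $q$ with its Fourier multiplier. A symbol is \emph{admissible} if it is real, symmetric and even, and $|k|^2|q(k)|$ is bounded. The constants implicit in $\lesssim$ and $O(\cdot)$ never depend on $\xi$, $\nu$, $\eta$ or on dyadic indices, unless we say so.

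Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_j(k)=\chi(2^{-j}|k|)$ and $\varphi_j=\chi_j-\chi_{j-1}$. For $j\ge0$, the corresponding multipliers applied to $f$ give $f_{\le j}$ and $\Delta_jf$. The Besov--H\"older norm is $\norm{f}_{\cC^a}=|\hat f(0)|+\sup_j2^{aj}\norm{\Delta_jf}_{L^\infty}$. We use Bernstein's inequalities freely, together with the following facts \cite[Chapter 2]{BCD}. For $0<a<a'$ we have $\cC^{-a}\subset H^{-a'}$ and $\norm{fg}_{\cC^{-a}}\lesssim\norm{f}_{\cC^{a'}}\norm{g}_{\cC^{-a}}$. For $2\le p<\infty$ and any set $\mathcal I$ of indices,
\begin{equation}\label{LP}
\Big\|\sum_{j\in\mathcal I}\Delta_jf\Big\|_{L^p}^2\lesssim_p\sum_{j\in\mathcal I}\norm{\Delta_jf}_{L^p}^2,\qquad
\norm{[\Delta_j,\sigma\cdot\nabla]f}_{L^p}\lesssim2^{-j}\norm{\nabla\sigma}_{L^\infty}\norm{\nabla f}_{L^p}.
\end{equation}
For a stopping time $\tau$ and a normed space $X$, $L^p_\tau X$ is the space of progressively measurable processes with $\norm{f}^p_{L^p_\tau X}=\EE\int_0^\tau\norm{f}_X^p\,dt<\infty$.

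\subsection*{Some Preliminaries on the Vlasov Diffusion}
For a symmetric matrix $S$ and a function $f$ on $\R^3$, let
\[
\cG S=\tfrac15\big(2(\tr S)I-S\big),\qquad \cL f(b)=\tfrac12\big(\cG\nabla^2f(b)\big)[b].
\]
Thus $\cG I=I$, and $\cG=-1/5$ on traceless matrices. The operator $\cL$ is the one in \eqref{vlasov}. It generates the linear It\^o equation $db=5^{-1/2}(b\times d\beta+dG\,b)$, where the entries of the vector $\beta$ and of the matrix $G$ are independent Brownian motions. We denote its transition kernel by $\cP_z$. By linearity, if $f\in C_c^\infty(\R^3)$ then $\cP_zf$ and each of its derivatives are bounded, locally uniformly in $z$. Applying $\cL$ to $|b|^\gamma$ and to $S[b]$ gives
\begin{equation}\label{moments}
\int|b|^\gamma\,\cP_z(\bar b,db)=e^{\gamma(\gamma+3)z/10}|\bar b|^\gamma,\qquad
\int(b\otimes b)^\circ\,\cP_z(\bar b,db)=e^{-z/5}(\bar b\otimes\bar b)^\circ.
\end{equation}
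For $\bar b\ne0$, the variable $\log(|b|/|\bar b|)$ is Gaussian with mean $3z/10$ and variance $z/5$.

\subsection{Main Results}
We begin with the noise. Let $\xi\in(0,1/4]$ and $\alpha\in\R$. For $l\in\Z^3_0$, let $\hat l=l/|l|$ and let $\Pi_l$ be the orthogonal projection on $l^\perp$. Set
\[
\theta_l^2=c_\xi|l|^{-3-\xi},\qquad h_l=\frac{\alpha}{\max\{|l|,|\alpha|\}},\qquad C_lv=\theta_l^2\big(\Pi_lv-ih_l\,\hat l\times v\big).
\]
The constant $c_\xi$ is fixed by $\sum_l\theta_l^2=3$, so that $c_\xi=\frac{3\xi}{4\pi}(1+O(\xi))$. The matrix $C_l$ is Hermitian and nonnegative. We write it as a sum of two terms $v\otimes\bar v$, with $v\in\mathbb C^3$ and $v\cdot l=0$. To each pair $\{l,-l\}$ we attach the four fields $\sqrt2\operatorname{Re}(ve^{il\cdot x})$ and $\sqrt2\operatorname{Im}(ve^{il\cdot x})$. Call these fields $\sigma_\iota$ and their frequencies $\pm l_\iota$. The noise is $W=\sum_\iota\sigma_\iota W^\iota$, with independent standard Brownian motions $W^\iota$, and its spatial covariance is $\sum_lC_le^{il\cdot(x-y)}$.

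Let $e(r)=\frac13\sum_{|l|\le r}\theta_l^2$. Lattice symmetry and comparison with integrals give, for $r\ge1/8$ and $n=1,2$,
\begin{equation}\label{sums}
\sum_{|l_\iota|\le r}\sigma_\iota\otimes\sigma_\iota=2e(r)I,\qquad 1-e(r)=r^{-\xi}(1+O(\xi)),\qquad\sum_{|l|\le r}\theta_l^2|l|^n\lesssim\xi r^{n-\xi}.
\end{equation}
For solenoidal $B$ put $L_\iota B=\curl(\sigma_\iota\times B)=B\cdot\nabla\sigma_\iota-\sigma_\iota\cdot\nabla B$. The covariance gives $\sum_\iota\sigma_\iota\times(B\cdot\nabla\sigma_\iota)=2\alpha_\xi B$, where the sum is taken over increasing balls and
\[
\alpha_\xi=\tfrac13\sum_l\theta_l^2h_l|l|=\alpha+O_\alpha(\xi).
\]
Hence $\frac12\sum_\iota L_\iota^2=\Delta+\alpha_\xi\curl$, and we interpret \eqref{strat} as the It\^o system
\begin{equation}\label{mhd}
\begin{cases}
d\omega=\big[(1+\nu)\Delta\omega+\curl(\alpha_\xi\omega+u\times\omega)+\curl\Div(B\otimes B)\big]dt+\sum_\iota L_\iota\omega\,dW^\iota,\\
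dB=\big[(1+\eta)\Delta B+\curl(\alpha_\xi B+u\times B)\big]dt+\sum_\iota L_\iota B\,dW^\iota.
\end{cases}
\end{equation}
Here $u$ is the solenoidal field with curl $\omega$, $\nu\in[0,1]$ and $\eta\in(0,1]$. The data $u_\ini,B_\ini$ are deterministic, smooth and solenoidal, of arbitrary size. A noise of any other intensity reduces to this one by rescaling time, fields and diffusivities.

We call \emph{kinematic system} the system \eqref{mhd} with $\eta=0$ and with the term $\curl\Div(B\otimes B)$ removed. Throughout the paper we fix
\[
s=1/400,\qquad p=10^4.
\]

\begin{definition}\label{def:sol}
A local solution of \eqref{mhd} is an adapted pair of solenoidal fields $(\omega,B)$ on a stochastic interval $[0,\tau^*)$ with the following properties. Its paths are continuous in $\cC^{-1/4}\times\cC^{-s}$, we have $B\in L^p((0,t)\times\T^3)$ for $t<\tau^*$, and the equations hold for each Fourier coefficient. For the kinematic system the $L^p$ condition is omitted.
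\end{definition}

\begin{theorem}\label{thm:wp}
There is an absolute constant $\xi_0>0$ such that, for $\xi\le\xi_0$, both \eqref{mhd} and the kinematic system have a unique maximal local solution. Its lifetime $\tau^*$ is a.s. positive, and $\sup_{t<\tau^*}\norm{\omega(t)}_{\cC^{-1/4}}=\infty$ a.s. on $\{\tau^*<\infty\}$.
\end{theorem}

The proof is in Appendix \ref{app:wp}. From now on $\xi\le\xi_0$, and we allow $\xi_0$ to be decreased finitely many times.

\subsection*{Vanishing Resistivity}
Denote by $(u^\eta,B^\eta,\tau^\eta)$ the maximal solution of \eqref{mhd}, and by $(u^0,B^0,\tau^0)$ that of the kinematic system with the same noise and data.

\begin{theorem}\label{thm:ideal}
There is an absolute constant $C_0$, with $C_0\xi_0<1/10$, such that the following holds. Fix $\xi\in(0,\xi_0]$, $\alpha$, $\nu$, $T>0$ and data with $B_\ini\neq0$. Let $\Omega_\eta$ be the event on which $\tau^\eta>T$ and
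\begin{gather}
\sup_{t\le T}\big(\norm{u^\eta-u^0}_{\cC^{3/4}}+\norm{B^\eta-B^0}_{\cC^{-1/4}}\big)\le\eta^{1/5-C_0\xi},\label{ideal1}\\
\eta^{-1+C_0\xi}\le\int_0^T\norm{B^\eta}_{L^2}^2\,dt\le\eta^{-1-C_0\xi}.\label{ideal2}
\end{gather}
Then $\PP(\{\tau^0>T\}\setminus\Omega_\eta)\to0$ as $\eta\to0$.
\end{theorem}

If $u_\ini=0$, then $u^0\equiv0$ and $\tau^0=\infty$. In this case, for any initial magnetic field, the lifetime tends to infinity and the velocity tends to zero in probability.

\subsection*{Mean-Field Limit}

\begin{theorem}\label{thm:mf}
Let $(\bar u,\bar B)$ be a smooth solution of \eqref{mf} on $[0,T]$ with data $(u_\ini,B_\ini)$, and suppose that $\norm{\curl\bar u}_{C^1}+\norm{\bar B}_{C^1}\le M$ on $[0,T]$. There is $C=C(M,T,\alpha)$, independent of $\xi$, $\nu$ and $\eta$, such that for $1\le\lambda\le\xi^{-1/4}$ the solution of \eqref{mhd} satisfies
\[
\PP\Big(\tau^*>T,\ \sup_{t\le T}\big(\norm{\omega-\curl\bar u}_{\cC^{-1/4}}+\norm{B-\bar B}_{\cC^{-s}}\big)<\lambda\sqrt\xi\Big)\ge1-C\lambda^{-p}.
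\]
\end{theorem}

\begin{theorem}\label{thm:young}
In the setting of Theorem \ref{thm:mf}, fix $\nu$ and $\eta$, and put
\[
\mu(t,x,db)=\cP_{\log(1+\Rm)}\big(\bar B(t,x),db\big).
\]
For every $\psi\in C([0,T]\times\T^3)$ and every continuous $f:\R^3\to\R$ of polynomial growth,
\[
\int_0^T\!\!\int_{\T^3}\psi f(B)\,dx\,dt\longrightarrow\int_0^T\!\!\int_{\T^3}\psi(t,x)\int_{\R^3}f(b)\,\mu(t,x,db)\,dx\,dt
\]
in probability as $\xi\to0$.
\end{theorem}

The left side is defined on $\{\tau^*>T\}$, an event whose probability tends to one. By \eqref{moments}, the choice $f(b)=(b\otimes b)^\circ$ gives back the factor $\vartheta$ of \eqref{mf}.

\section{The Linear Equation}\label{sec:linear}
We introduce the effective resistivity at frequency $r$, and its logarithmic derivative:
\[
\kappa(r)=\eta+r^{-\xi},\qquad\delta(r)=-\frac{r\kappa'(r)}{\kappa(r)}=\frac{\xi r^{-\xi}}{\kappa(r)}\le\xi.
\]
The function $\delta(r)$ is nonincreasing, and $r^\xi\delta(r)$ is nondecreasing. We write
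\[
\kappa_j=\kappa(2^j),\qquad\delta_j=\delta(2^j),\qquad d_j=\log(\kappa_{j-1}/\kappa_j)=(1+O(\xi))\,\delta_j\log2.
\]
Consider, for solenoidal $B_\ini$, $F$ and $Z$, the equation
\begin{equation}\label{lin}
dB=\big[(1+\eta)\Delta B+F\big]dt+\sum_\iota L_\iota(B+Z)\,dW^\iota,\qquad B(0)=B_\ini.
\end{equation}
In the next proposition and its proof, $p$ is not restricted to the value fixed above.

\begin{proposition}\label{prop:lin}
Let $a\in(0,1/2]$, let $p>20/a$ be an even integer, and let $\xi$ be small in terms of $a$ and $p$. Let $\eta\in[0,1]$, let $\tau$ be a bounded stopping time, and assume
\[
\cD:=\norm{B_\ini}_{L^\infty}+\norm{F}_{L^p_\tau\cC^{-2-a/2}}+\sqrt\xi\,\norm{Z}_{L^p_\tau C^1}<\infty.
\]
Then \eqref{lin} has a unique solenoidal solution in $L^p_\tau\cC^{-1/2}$. Its paths are continuous in $\cC^{-a}$, and
\begin{equation}\label{lin1}
\EE\sup_{t\le\tau}\norm{B(t)}_{\cC^{-a}}^p\lesssim_{a,p}\cD^p.
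\end{equation}
If $\eta>0$ and $Z=0$, then also
\begin{equation}\label{lin2}
\norm{\Delta_jB}_{L^p_\tau L^p}\lesssim_{p,\eta}\big(\sqrt\xi\,2^{-\xi j/2}+2^{-j/p}\big)\big(\norm{B_\ini}_{L^\infty}+\norm{F}_{L^p_\tau\cC^{-3/2}}\big).
\end{equation}
\end{proposition}

By \eqref{LP}, estimate \eqref{lin2} bounds $B$ in $L^p_\tau L^p$ uniformly in $\xi$.

\begin{proof}
\emph{Step 1: The noise seen by one block.} Let $B\in L^p_\tau\cC^{-1/2}$ be a solution, and set
\[
b_j^p=\sum_{n=1}^3\int(\Delta_jB^n)^p\,dx,\qquad A_j^2=\norm{Z}_{C^1}^2+\sum_{i\ge0}\min\{1,8^{j-i}\}\,b_i^2.
\]
Fix $j$, and call $\iota$ \emph{low} if $|l_\iota|\le2^{j-3}$. We remove the sweeping by low modes and measure what is left:
\[
G_\iota=\Delta_jL_\iota(B+Z)+\mathbf 1_{\{\iota\text{ low}\}}\,\sigma_\iota\cdot\nabla\Delta_jB,\qquad
H^2=\sum_\iota|G_\iota|^2+\frac1{\kappa_j}\Big(\sum_{\iota\text{ low}}|\sigma_\iota||G_\iota|\Big)^2.
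\]
We claim that
\begin{equation}\label{H}
\norm{H}_{L^p}^2\lesssim\xi2^{(2-\xi)j}A_j^2=\kappa_j4^j\delta_jA_j^2.
\end{equation}

For low $\iota$ we have $G_\iota=\Delta_j(B\cdot\nabla\sigma_\iota)-[\Delta_j,\sigma_\iota\cdot\nabla]B+\Delta_jL_\iota Z$. Only the blocks $\Delta_iB$ with $|i-j|\le2$ enter this expression. By \eqref{LP}, $\norm{G_\iota}_{L^p}\lesssim\theta_{l_\iota}|l_\iota|A_j$. Using \eqref{sums} and $\kappa_j\ge2^{-\xi j}$, we see that the low modes satisfy \eqref{H} in both terms of $H^2$.

For $2^{j-3}<|l_\iota|\le2^{j+3}$ we use the curl form of $L_\iota$ and \eqref{LP} to get
\[
\norm{G_\iota}_{L^p}\lesssim\theta_{l_\iota}2^j\norm{(B+Z)_{\le j+4}}_{L^p}\lesssim\theta_{l_\iota}2^jA_j.
\]
The sum of $\theta_l^2$ over this range is $\lesssim\xi2^{-\xi j}$, as required.

Finally let $2^i<|l_\iota|\le2^{i+1}$ with $i\ge j+3$. Then $B+Z$ can be replaced by $V=\sum_{|i'-i|\le3}\Delta_{i'}(B+Z)$. Let $K$ be the kernel of $\nabla\Delta_j$, so that $\norm{K}_{L^2}^2\lesssim2^{5j}$. Apply Parseval's identity to $y\mapsto K(x-y)\otimes V(y)$. It bounds the sum of $|G_\iota(x)|^2$ over this shell by $C\xi2^{-(3+\xi)i}(|K|^2*|V|^2)(x)$. The $L^{p/2}$ norm of this function is at most $C\xi2^{(2-\xi)j}8^{j-i}\norm{V}_{L^p}^2$. Summing in $i$ proves \eqref{H}.

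\emph{Step 2: It\^o formula.} A component $f$ of $\Delta_jB$ is a finite dimensional semimartingale. By \eqref{sums}, half the sum of the squares of its noise coefficients is at most
\[
e(2^{j-3})|\nabla f|^2+\kappa_j^{1/2}H|\nabla f|+\tfrac12H^2.
\]
Also $1+\eta-e(2^{j-3})\ge\kappa_j/2$. The drift of $\int f^p$ is therefore at most
\[
-c\kappa_j\int f^{p-2}|\nabla f|^2+C\int f^{p-2}H^2+p\int|f|^{p-1}|\Delta_jF|.
\]
We use Danchin's inequality \cite{Dan}, namely $\int f^{p-2}|\nabla f|^2\gtrsim4^j\int f^p$. To check it, write $f=\Div g$ with $\norm{g}_{L^p}\lesssim2^{-j}\norm{f}_{L^p}$, and apply H\"older's inequality to $\int f^p=-(p-1)\int f^{p-2}\nabla f\cdot g$.

The sweeping does not contribute to the martingale part, since $\int f^{p-1}\sigma_\iota\cdot\nabla f=0$. The quadratic variation is thus at most $C\int b_j^{2p-2}\norm{H}_{L^p}^2dt$. Put
\[
\beta_j=\norm{b_j}_{L^p_\tau\R},\qquad\beta_j^*=\big\|\sup_{t\le\tau}b_j\big\|_{L^p(\Omega)},\qquad\mathsf A_j^2=\norm{Z}^2_{L^p_\tau C^1}+\sum_i\min\{1,8^{j-i}\}\beta_i^2.
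\]
From \eqref{H} and the inequalities of Young, Minkowski and Burkholder--Davis--Gundy we obtain
\begin{equation}\label{block}
\beta_j+\frac{\beta_j^*}{(\kappa_j4^j)^{1/p}}\lesssim_p\frac{b_j(0)}{(\kappa_j4^j)^{1/p}}+\frac{\norm{\Delta_jF}_{L^p_\tau L^p}}{\kappa_j4^j}+\delta_j^{1/2}\mathsf A_j.
\end{equation}

\emph{Step 3: Summation.} Note that $2^{(2-\xi)j}\le\kappa_j4^j\le2\cdot4^j$. Let $r\in\{3a/4,1/2\}$, and suppose that $\beta=\sup_j2^{-rj}\beta_j$ is finite. Then $\mathsf A_j\lesssim_a2^{rj}\beta+\norm{Z}_{L^p_\tau C^1}$. For $\xi\le a/4$, \eqref{block} gives $\beta\lesssim\cD+\sqrt\xi\beta$. Hence, for small $\xi$,
\begin{equation}\label{beta}
\beta_j\lesssim2^{rj}\cD,\qquad\beta_j^*\lesssim2^{(r+2/p)j}\cD.
\end{equation}
The choice $r=1/2$ proves uniqueness. With $r=3a/4$ we get $\sum_j2^{(3/p-a)j}\beta^*_j\lesssim\cD$, because $5/p<a/4$. This gives \eqref{lin1} and the continuity of the paths.

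Now let $\eta>0$ and $Z=0$, and suppose that $\sum_j\beta_j^2<\infty$. Denote by $\cD'$ the last factor in \eqref{lin2}. By \eqref{block},
\begin{equation}\label{block2}
\beta_j^2\lesssim2^{-2j/p}\cD'^2+\delta_j\mathsf A_j^2.
\end{equation}
Take the weights $v_j=\kappa_j^N$, with $N$ large and $N\xi\le1$. They satisfy $N\delta_jv_j\lesssim v_j-v_{j+1}$, and $v_j\le2^{i-j}v_i$ for $j<i$. Therefore
\[
\sum_j\delta_jv_j\min\{1,8^{j-i}\}\lesssim v_i/N.
\]
Multiply \eqref{block2} by $v_j$, sum in $j$, and fix $N=N(p)$ so that the last term is absorbed. Since $\eta^N\le v_j\le2^N$, we get $\sum_j\beta_j^2\lesssim_\eta\cD'^2$. Inserting this in \eqref{block2} gives \eqref{lin2}.

\emph{Step 4: Existence.} Extend $F$ and $Z$ by zero after $\tau$. Replace the data by their parts $(\cdot)_{\le n}$, and keep only the modes $|l_\iota|\le n$ in the stochastic integral, leaving the Laplacian unchanged. The resulting system is strictly stochastically parabolic, has smooth coefficients, and the first order part of its noise is antisymmetric. By the standard linear theory \cite{RL}, it has a solution in $L^p_\tau H^m$ for every $m$.

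Steps 1--3 apply to these approximations with the same constants, and the finiteness assumptions of Step 3 hold for them. A subsequence converges weakly in $L^2_\tau H^{-1}$. For each $k$, the map $B\mapsto(\widehat{L_\iota B}(k))_\iota$ is bounded from $H^{-1}$ to $\ell^2$, and it is the norm limit of its truncations. Hence the weak limit solves \eqref{lin}. It inherits the bounds on $\beta_j$, so Step 3 applies to it.
\end{proof}

\begin{corollary}\label{cor:B}
Let $(\omega,B)$ be a local solution of \eqref{mhd} or of the kinematic system. Let $\tau\le T$ be a stopping time, smaller than the lifetime, such that $\norm{\omega}_{\cC^{-1/4}}\le M$ on $[0,\tau]$. Then
\[
\EE\sup_{t\le\tau}\norm{B}^p_{\cC^{-s}}\lesssim_{M,T,\alpha}\norm{B_\ini}_{L^\infty}^p.
\]
If $\eta>0$, then $\norm{B}_{L^p_\tau L^p}\lesssim_{M,T,\alpha,\eta}\norm{B_\ini}_{L^\infty}$.
\end{corollary}

\begin{proof}
The field $F=\curl(\alpha_\xi B+u\times B)$ satisfies $\norm{F}_{\cC^{-1-s}}\lesssim\norm{B}_{\cC^{-s}}$. Stop when $\norm{B}_{\cC^{-s}}$ reaches $R$, apply Proposition \ref{prop:lin} with $a=s$ and Gr\"onwall's lemma, and let $R\to\infty$.
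\end{proof}

\section{The Maxwell Stress}\label{sec:stress}
Uniformly in $\eta$, we control $B$ only in a space of distributions, where $B\otimes B$ has no meaning. In this section we show that, after integration in time, $B\otimes B$ can be replaced by a linear function of $B\otimes B_{\le J}$. We assume $\eta\in(0,1]$.

\subsection{Balance law for quadratic quantities}
For an admissible symbol $q$, define the symmetric symbol $\cA q$ by
\begin{equation}\label{A}
(\cA q)(k)[b]=2(1+\eta)|k|^2q(k)[b]-\sum_l\theta_l^2\sum_vq(k+l)\big[(b\cdot l)v-(v\cdot k)b\big],\qquad b\in\R^3,
\end{equation}
where $v$ runs over a real orthonormal basis of $l^\perp$. We shall use the bound
\begin{equation}\label{conv}
\sum_{l\ne-k}\theta_l^2\,(|k|+|l|)^n|k+l|^{-\gamma}\lesssim|k|^{n-\gamma},\qquad0\le n\le\gamma\le2,\quad k\in\Z_0^3.
\end{equation}
It holds because $|k|+|l|\le5|k+l|$ when $|k+l|\ge|k|/2$, and $\theta_l^2\lesssim|k|^{-3}$ otherwise. In particular $\cA q$ is bounded.

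\begin{lemma}\label{lem:balance}
Let $B$ solve \eqref{lin} with $Z=0$. Assume that $B$ has paths in $C_tH^{-1}\cap L^2_tL^2$, and $F$ has paths in $L^2_tH^{-2}$. Let $q$ be admissible, and put $\cB(\Phi,G)=\langle\Phi,G\cdot qB+B\cdot qG\rangle$. There are symbols $r_0,\dots,r_3$ such that, for every smooth function $\Phi$,
\begin{equation}\label{balance}
\begin{aligned}
d\langle\Phi,B\cdot qB\rangle={}&\Big[-\langle\Phi,B\cdot(\cA q)B\rangle+\langle\Phi,B\cdot r_0B\rangle+\sum_{n=1}^3\langle\partial_n\Phi,B\cdot r_nB\rangle\\
&+(1+\eta)\langle\Delta\Phi,B\cdot qB\rangle+\cB(\Phi,F)\Big]dt+\sum_\iota\cB(\Phi,L_\iota B)\,dW^\iota.
\end{aligned}
\end{equation}
If $|q(k)|\le Q|k|^{-1-a}$ with $a\in[0,1]$, then $|r_n(k)|\lesssim_\alpha Q|k|^{-a}$ for $n=0,\dots,3$.
\end{lemma}

\begin{proof}
By \eqref{conv} and dominated convergence, we may assume that $q$ has finite support and that $\Phi=e^{im\cdot x}$. Writing $b_k$ for the Fourier coefficients of $B$, we have $\langle\Phi,B\cdot qB\rangle=\sum_k\bar b_{k+m}\cdot q(k)b_k$.

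Let $T_{k,l,v}b=(b\cdot l)v-(v\cdot k)b$. The noise mode $ve^{il\cdot x}$ sends $be^{ik\cdot x}$ to $iT_{k,l,v}b\,e^{i(k+l)\cdot x}$. Moreover $\sum_\iota\hat\sigma_\iota(l)\otimes\overline{\hat\sigma_\iota(l')}$ equals $C_l$ if $l=l'$, and vanishes otherwise. By It\^o's formula, the drift without the terms in $F$ is $\sum_k\bar b_{k+m}\cdot D(k,m)b_k$, where
\[
D(k,m)=-(1+\eta)\big(|k|^2+|k+m|^2\big)q(k)+\sum_l\sum_vT_{k+m,l,v}^*\,q(k+l)\,T_{k,l,v}
\]
and $\sum_vv\otimes\bar v=C_l$. The last sum is linear in $C_l$.

At $m=0$, the first term and the part $\theta_l^2\Pi_l$ of $C_l$ give $-\cA q$. The helical part of $C_l$ defines $r_0$. This part is antisymmetric, so it does not contribute to $\sum_v|v\cdot k|^2$, and its size is $O_\alpha(\theta_l^2/|l|)$. The terms linear in $m$ define $r_1,r_2,r_3$. The only quadratic term is $-(1+\eta)|m|^2q(k)$. In all four cases
\[
|r_n(k)|\lesssim_\alpha|k||q(k)|+\sum_l\theta_l^2(|k|+|l|)|q(k+l)|,
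\]
and we conclude by \eqref{conv}.
\end{proof}

\subsection{Construction of the correctors}
The lemma suggests that symbols in the range of $\cA$ are negligible. We show that, modulo this range, each octave can be exchanged for a constant matrix acting on the lower frequencies. For $j\ge1$ and a symmetric matrix $S$, set
\[
w_j(k)=\Big(\frac{|k|}{2^j}+\frac{2^j}{|k|}\Big)^{-1/2},\qquad\rho_j(k)=\frac{w_j(k)}{\kappa(|k|)|k|^2},\qquad q^0_{j,S}(k)=\frac{\varphi_j(k)\,S}{2\kappa(|k|)|k|^2}.
\]

\begin{lemma}\label{lem:octave}
We have
\begin{equation}\label{first}
\big|\cA q^0_{j,S}-\varphi_jS+d_j\chi_{j-1}\cG S\big|\lesssim\big(\xi w_j+(\xi+2^{-j})d_j\big)|S|.
\end{equation}
Moreover there are an admissible symbol $q_{j,S}$ and a symmetric matrix $\Gamma_jS$, both linear in $S$, such that
\begin{equation}\label{exact}
\cA q_{j,S}=\chi_jS-\chi_{j-1}\Gamma_jS,\qquad|q_{j,S}|\lesssim\rho_j|S|,\qquad|\Gamma_jS-S-d_j\cG S|\lesssim(\xi+2^{-j})d_j|S|.
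\end{equation}
The map $\Gamma_j$ commutes with conjugation by signed permutation matrices.
\end{lemma}

\begin{proof}
We drop the index $j$ from $w$ and $\rho$, and regard them also as functions of $r=|k|$. Note that $\xi|k|^{2-\xi}\rho(k)=\delta(|k|)w(k)$. For a unit vector $b$, the $l$-th term of the sum in \eqref{A} is $\tr(q(k+l)N(k,l))$, with the nonnegative matrix
\[
N(k,l)=\theta_l^2\big[(b\cdot l)^2\Pi_l-(b\cdot l)(\Pi_lk\otimes b+b\otimes\Pi_lk)+|\Pi_lk|^2b\otimes b\big].
\]
Define a constant symmetric matrix $\cM q$ by $(\cM q)[b]=\sum_l\tr(q(l)N(0,l))$. We are going to solve
\begin{equation}\label{cell}
\cA q+\chi_{j-1}\cM q=f.
\end{equation}
Write the left side as $2(1+\eta)|k|^2q-\cR_1q-\cR_2q$. Here $\cR_1q$ is the part of the sum in \eqref{A} with $|l|\le|k|/2$, and $\cR_2q$ is the rest of that sum minus $\chi_{j-1}\cM q$.

\emph{Step 1: Large jumps.} We show that
\begin{equation}\label{R2}
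|q|\le\rho\quad\Longrightarrow\quad|\cM q|\lesssim\delta_j,\qquad|\cR_2q(k)|\lesssim\delta(|k|)w(k).
\end{equation}
First, $|\cM q|\lesssim\int_{1/2}^\infty\delta(r)w(r)\frac{dr}r\lesssim\delta_j$, by the two monotonicity properties of $\delta$.

Put $k'=k+l$. For $0<|k'|\le5|k|$ we have $\rho(k')\lesssim(|k|/|k'|)^{5/2}\rho(k)$. So the terms with $|l|>|k|/2$ and $|k'|\le5|k|$ contribute at most
\[
C\xi|k|^{-1-\xi}\sum_{0<|k'|\le5|k|}\rho(k')\lesssim\xi|k|^{2-\xi}\rho(k)=\delta(|k|)w(k).
\]

Suppose that $|k|>2^{j-1}$. The terms with $|k'|>5|k|$ contribute at most $C\int_{|k|}^\infty\delta w\frac{dr}r\lesssim\delta(|k|)w(k)$. The term $\chi_{j-1}\cM q$ is present only if $|k|\le2^j$, and then it obeys the same bound.

Suppose instead that $|k|\le2^{j-1}$. Then $\chi_{j-1}(k)=1$, and $w(r)\lesssim(r/|k|)^{1/2}w(k)$ for all $r$. For $|k'|>5|k|$ we pair the term containing $q(k')$ with the corresponding term of $\cM q$, and use
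\[
|N(k,k'-k)-N(0,k')|\lesssim\theta_{k'}^2|k||k'|.
\]
These pairs, together with the terms $|k'|\le5|k|$ of $\cM q$, contribute at most
\[
C\int_{1/2}^\infty\min\{1,|k|/r\}\,\delta(r)w(r)\frac{dr}r\lesssim\delta(|k|)w(k).
\]
This proves \eqref{R2}.

\emph{Step 2: Small jumps.} Suppose that $q$ extends to $\R^3\setminus\{0\}$ with $|\nabla^nq|\lesssim|k|^{-n}\rho$ for $n\le2$. Expand $q(k+l)$ around $k$ and combine $l$ with $-l$. The middle term of $N(k,l)$ is odd in $l$, and the other two are even. Hence, by \eqref{sums},
\begin{equation}\label{R1}
\cR_1q=2e(|k|/2)|k|^2q+O\Big(\rho\sum_{|l|\le|k|/2}\theta_l^2|l|^2\Big)=2(1-|k|^{-\xi})|k|^2q+O(\xi w).
\end{equation}
This applies to $\rho I$. Since $N\ge0$, every $q$ with $|q|\le\rho$ satisfies $|\cR_1q|\le|\cR_1(\rho I)|$. For such $q$ and small $\xi$,
\[
|\cR_1q|+|\cR_2q|\le2(1-|k|^{-\xi})|k|^2\rho+C\xi w\le2(1+\eta)|k|^2\rho-w.
\]

Let $f$ be real, symmetric and even, with $|f|\le w$. The map
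\[
q\mapsto\frac{f+\cR_1q+\cR_2q}{2(1+\eta)|k|^2}
\]
preserves the unit ball of the norm $\sup_k|q|/\rho$. It is a contraction with ratio at most $1-\eta/4$. Thus \eqref{cell} has a unique solution of finite norm, and this solution satisfies $|q|\le\rho$.

\emph{Step 3: Conclusion.} Let $q_{j,S}$ solve \eqref{cell} with $f=\varphi_jS$, and put $\Gamma_jS=S+\cM q_{j,S}$. This gives the first two statements in \eqref{exact}. The symmetry of $\Gamma_j$ follows from uniqueness.

Let $|S|\le1$. By \eqref{R2} and \eqref{R1}, $q^0_{j,S}$ solves \eqref{cell} with $f=\varphi_jS+O(\xi w)$. Therefore $|q_{j,S}-q^0_{j,S}|\lesssim\xi\rho$, and $|\cM q_{j,S}-\cM q^0_{j,S}|\lesssim\xi\delta_j$. It remains to compute
\[
(\cM q^0_{j,S})[b]=\sum_l\frac{\theta_l^2\varphi_j(l)}{2\kappa(|l|)}\,(b\cdot\hat l)^2\big(\tr S-S[\hat l]\big).
\]
Replacing the sum by an integral costs $O(2^{-j}\delta_j)$. The spherical mean of $(b\cdot\hat l)^2(\tr S-S[\hat l])$ is
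\[
\tfrac2{15}\big(2|b|^2\tr S-S[b]\big)=\tfrac23(\cG S)[b].
\]
The radial factor is $\frac32(1+O(\xi))\int\delta(r)\varphi_j(r)\frac{dr}r=\frac32(1+O(\xi))d_j$. So $\cM q^0_{j,S}=d_j\cG S+O((\xi+2^{-j})d_j)$. This proves \eqref{first} and the last statement in \eqref{exact}.
\end{proof}

Under conjugation by signed permutations, the symmetric matrices split into three subspaces: the multiples of $I$, the diagonal traceless matrices, and the matrices with zero diagonal. These representations are absolutely irreducible and pairwise inequivalent. By Schur's lemma, $\Gamma_j$ is a scalar on each of them. By \eqref{exact}, the logarithm of this scalar is $\lambda d_j+O(\xi d_j+\xi2^{-j})$, with $\lambda=1$ on the first subspace and $\lambda=-1/5$ on the other two.

Since $\sum_{j>J}d_j=\log(\kappa_J/\eta)$, the product $\Theta_J=\prod_{j>J}\Gamma_j$ converges for every $J\ge0$. It is self-adjoint for the trace inner product. Denote by $\Theta_J^\circ$ its restriction to traceless matrices, which it preserves. Then
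\begin{equation}\label{Theta}
\Theta_JI=\Lambda_JI,\qquad\Lambda_J=e^{O(\xi)}\Big(\frac{\kappa_J}\eta\Big)^{1+O(\xi)},
\end{equation}
and both eigenvalues of $\Theta_J^\circ$ are of the form $e^{O(\xi)}x_J^{1/5+O(\xi)}$, with $x_J=\eta/\kappa_J$. We have $x_0\le x_J\le\min\{1,2^{\xi J}x_0\}$ and $\vartheta=x_0^{1/5}$. Also $x^{1/5+O(\xi)}=x^{1/5}+O(\xi)$ uniformly in $x\in(0,1]$. Consequently
\begin{equation}\label{Theta0}
|\Theta_J^\circ|\lesssim\min\{1,\eta^{1/5-C\xi}2^{\xi J}\},\qquad|\Theta_J^\circ-\vartheta|\lesssim\xi(1+J).
\end{equation}

\subsection{Uniform Estimates}
In this subsection $(\omega,B)$ solves \eqref{mhd}, and $\tau\le T$ is a stopping time, smaller than the lifetime, with
\begin{equation}\label{stopped}
\norm{\omega}_{\cC^{-1/4}}+\norm{B}_{\cC^{-s}}\le M\quad\text{on }[0,\tau].
\end{equation}
Constants may depend on $M$, $T$ and $\alpha$.

\begin{proposition}\label{prop:stress}
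For every $J\ge0$, $m\in\Z^3$ and symmetric matrix $S$,
\[
\Big\|\sup_{t\le\tau}\Big|\int_0^t\big\langle e^{im\cdot x},\,B\cdot SB-B\cdot(\Theta_JS)B_{\le J}\big\rangle\,dt'\Big|\Big\|_{L^p(\Omega)}\lesssim|\Theta_JS|\,2^{-J/2}(1+|m|)^3.
\]
\end{proposition}

\begin{proof}
Let $q=\sum_{j>J}q_{j,\Theta_jS}$. Since $\sum_jw_j\lesssim1$, the series is dominated by $C_\eta|k|^{-2}|S|$, so $q$ is admissible. The identities in \eqref{exact} telescope, and give
\[
\cA q=S-\chi_J\Theta_JS.
\]
We have $|\Theta_jS|\lesssim2^{C\xi(j-J)}|\Theta_JS|$ and $\rho_j(k)\le2^{-j/2}|k|^{\xi-3/2}$. Hence, uniformly in $\eta$,
\[
|q(k)|\le Q|k|^{-5/4},\qquad Q\lesssim|\Theta_JS|\,2^{-J/2}.
\]

Apply Lemma \ref{lem:balance} with $\Phi=e^{im\cdot x}$, $a=1/4$ and $F=\curl(\alpha_\xi B+u\times B)$. On $[0,\tau]$ we have $\norm{B}_{H^{-1/8}}+\norm{F}_{H^{-9/8}}\lesssim1$. By \eqref{conv}, also
\[
\sum_\iota\norm{L_\iota B}^2_{H^{-9/8}}\lesssim\sum_k|b_k|^2\sum_{l\ne-k}\theta_l^2|k+l|^{-1/4}\lesssim\norm{B}^2_{H^{-1/8}}\lesssim1.
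\]
For any symbol $r$ and any $\gamma,\gamma'\ge0$,
\[
|\langle e^{im\cdot x},G\cdot rG'\rangle|\lesssim(1+|m|)^\gamma\,\sup_k\big(|k|^{\gamma+\gamma'}|r(k)|\big)\,\norm{G}_{H^{-\gamma}}\norm{G'}_{H^{-\gamma'}}.
\]
Use this with $\gamma,\gamma'\in\{1/8,9/8\}$. It bounds by $CQ(1+|m|)^3$ the quantity $\langle\Phi,B\cdot qB\rangle$, every drift term in \eqref{balance} except the first, and the $\ell^2$ norm of the noise coefficients. Integrating \eqref{balance} and applying the Burkholder--Davis--Gundy inequality completes the proof.
\end{proof}

We compensate the loss in $m$ by letting $J$ grow with $|m|$. Given $J\ge0$, put $J_i=J+20i$ and
\[
\Sigma=\sum_{i\ge0}\Delta_i\,\Theta^\circ_{J_i}(B\otimes B_{\le J_i})^\circ,\qquad Y(t)=\int_0^t\curl\Div(B\otimes B-\Sigma)\,dt'.
\]
For any field $V$, the Fourier supports give
\begin{equation}\label{quad}
\norm{\Delta_i(V\otimes V_{\le J_i})}_{L^\infty}\lesssim\norm{V_{\le J_i+2}}_{L^\infty}\norm{V_{\le J_i}}_{L^\infty}\lesssim2^{2sJ}2^{i/10}\norm{V}^2_{\cC^{-s}}.
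\end{equation}
In particular $\Sigma$ is well defined in $\cC^{-1/8}$.

\begin{corollary}\label{cor:Y}
We have $\big\|\sup_{t\le\tau}\norm{Y}_{C^1}\big\|_{L^p(\Omega)}\lesssim2^{-J/2}\sum_{i\ge0}2^{-i}|\Theta^\circ_{J_i}|$.
\end{corollary}

\begin{proof}
The operator $\curl\Div$ annihilates scalar multiples of $I$, so $B\otimes B$ may be replaced by $(B\otimes B)^\circ$ in the definition of $Y$. In the $i$-th block we apply Proposition \ref{prop:stress} with $J_i$ and traceless $S$. There are $O(2^{3i})$ frequencies $m$, and three derivatives to take. The block therefore contributes at most $C2^{9i}2^{-J_i/2}|\Theta^\circ_{J_i}|$.
\end{proof}

\section{Passage to the Limit}\label{sec:limit}

\subsection{Vanishing resistivity}
\begin{proof}[Proof of Theorem \ref{thm:ideal}]
We omit the superscript $\eta$, and put $\omega^0=\curl u^0$. Fix $\eps>0$. Choose $M$, larger than the norms of the data, with the following property: on $\{\tau^0>T\}$, outside an event of probability $\eps$, we have $\norm{\omega^0}_{\cC^{-1/4}}+\norm{B^0}_{\cC^{-s}}<M$ on $[0,T]$.

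Let $\tau$ be the minimum of $T$ and of the first time at which one of the following occurs:
\[
\norm{\omega^0}_{\cC^{-1/4}}+\norm{B^0}_{\cC^{-s}}=M,\qquad\norm{\omega-\omega^0}_{\cC^{-1/4}}=1,\qquad\norm{B}_{\cC^{-s}}=M'.
\]
By Theorem \ref{thm:wp}, $\tau$ is smaller than both lifetimes. By Corollary \ref{cor:B}, we can fix $M'>M$, independent of $\eta$, so that the third equality holds at time $\tau$ with probability at most $\eps$. Constants now depend on $M$ and $M'$.

\emph{Step 1: Convergence.} Take $\Sigma$ and $Y$ with $J=0$, and let $\zeta=\eta^{1/5-C\xi}$ with $C$ as in \eqref{Theta0}. For $\xi\le1/800$, \eqref{Theta0}, \eqref{quad} and Corollary \ref{cor:Y} give
\[
\sup_{t\le\tau}\norm{\Sigma}_{\cC^{-1/8}}\lesssim\zeta,\qquad\EE\sup_{t\le\tau}\norm{Y}^p_{C^1}\lesssim\zeta^p.
\]
The field $w=\omega-\omega^0-Y$ solves \eqref{lin} with $\nu$ in place of $\eta$, zero initial datum, $Z=Y$ and
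\[
F=(1+\nu)\Delta Y+\curl\big(\alpha_\xi(w+Y)+u\times\omega-u^0\times\omega^0\big)+\curl\Div\Sigma.
\]
On $[0,\tau]$ we have $\norm{F}_{\cC^{-17/8}}\lesssim\norm{w}_{\cC^{-1/4}}+\norm{Y}_{C^1}+\zeta$. Proposition \ref{prop:lin} with $a=1/4$ and Gr\"onwall's lemma yield
\[
\EE\sup_{t\le\tau}\norm{\omega-\omega^0}^p_{\cC^{-1/4}}\lesssim\zeta^p.
\]

Next, $B-B^0$ solves \eqref{lin} with zero resistivity, $Z=0$ and
\[
F=\eta\Delta B+\curl\big(\alpha_\xi(B-B^0)+u\times B-u^0\times B^0\big).
\]
Here $\norm{F}_{\cC^{-17/8}}\lesssim\eta+\norm{B-B^0}_{\cC^{-1/4}}+\norm{\omega-\omega^0}_{\cC^{-1/4}}$. The same argument gives $\EE\sup_{t\le\tau}\norm{B-B^0}^p_{\cC^{-1/4}}\lesssim\zeta^p$.

Take $C_0>C$ and apply Markov's inequality. On $\{\tau^0>T\}$, outside an event of probability $2\eps+o(1)$ as $\eta\to0$, we have $\tau=T$ and \eqref{ideal1} holds.

\emph{Step 2: Magnetic energy.} Proposition \ref{prop:stress} with $m=0$ and $S=I$ gives
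\[
\int_0^\tau\norm{B}_{L^2}^2\,dt=\Lambda_J\Big(\int_0^\tau\!\!\int_{\T^3}B\cdot B_{\le J}\,dx\,dt+E_J\Big),\qquad\norm{E_J}_{L^p(\Omega)}\lesssim2^{-J/2}.
\]
Fix $J$ and work on $\{\tau=T\}$. By Step 1, the difference between the double integral and $X_J=\int_0^T\!\int B^0\cdot B^0_{\le J}$ tends to zero in probability. On $\{\tau^0>T\}$, the variables $X_J$ are finite and nondecreasing in $J$. They are a.s. positive for large $J$, because $B_\ini\ne0$ and the paths are continuous.

We can therefore choose first $c>0$, and then $J$ and $C'$, all independent of $\eta$, so that the bracket lies in $[c,C']$ outside a further event of probability $\eps+o(1)$. By \eqref{Theta}, and after enlarging $C_0$, \eqref{ideal2} then holds for small $\eta$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{The mean-field system}
\begin{proof}[Proof of Theorem \ref{thm:mf}]
Put $\bar\omega=\curl\bar u$ and $V=B-\bar B$. Let $\tau$ be the minimum of $T$ and of the first time at which
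\[
\norm{\omega-\bar\omega}_{\cC^{-1/4}}+\norm{V}_{\cC^{-s}}=\xi^{1/4}.
\]
Then $\tau<\tau^*$, and \eqref{stopped} holds with a constant depending only on $M$. Take $\Sigma$ and $Y$ with $J=\lceil\log_2(1/\xi)\rceil$. By Corollary \ref{cor:Y} and \eqref{Theta0}, $\EE\sup_{t\le\tau}\norm{Y}_{C^1}^p\lesssim\xi^{p/2}$.

We expand
\[
B\otimes B_{\le J_i}-\bar B\otimes\bar B=V\otimes V_{\le J_i}+V\otimes\bar B_{\le J_i}+\bar B\otimes V_{\le J_i}+\bar B\otimes(\bar B_{\le J_i}-\bar B).
\]
On $[0,\tau]$ we have $2^{2sJ}\norm{V}_{\cC^{-s}}\lesssim1$. By \eqref{quad}, the $i$-th block of the first term is at most $C2^{i/10}\norm{V}_{\cC^{-s}}$. The product estimate gives the same bound for the next two terms. The last term is $O(2^{-J_i})=O(\xi)$. Since also $|\Theta^\circ_{J_i}-\vartheta|\lesssim\xi(1+J_i)$, we obtain
\begin{equation}\label{Sig}
\big\|\curl\Div(\Sigma-\vartheta\,\bar B\otimes\bar B)\big\|_{\cC^{-17/8}}\lesssim\norm{V}_{\cC^{-s}}+\sqrt\xi.
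\end{equation}

The field $w=\omega-\bar\omega-Y$ solves \eqref{lin} with $\nu$ in place of $\eta$, zero initial datum, $Z=\bar\omega+Y$ and forcing
\[
F_1=(1+\nu)\Delta Y+\curl(\alpha_\xi\omega-\alpha\bar\omega+u\times\omega-\bar u\times\bar\omega)+\curl\Div(\Sigma-\vartheta\,\bar B\otimes\bar B).
\]
The field $V$ solves \eqref{lin} with zero initial datum, $Z=\bar B$ and forcing
\[
F_2=\curl(\alpha_\xi B-\alpha\bar B+u\times B-\bar u\times\bar B).
\]
By \eqref{Sig} and the product estimate, on $[0,\tau]$,
\[
\norm{F_1}_{\cC^{-17/8}}+\norm{F_2}_{\cC^{-2}}\lesssim\norm{w}_{\cC^{-1/4}}+\norm{V}_{\cC^{-s}}+\norm{Y}_{C^1}+\sqrt\xi.
\]
Apply \eqref{lin1} to $w$ with $a=1/4$, and to $V$ with $a=s$. Gr\"onwall's lemma gives
\[
\EE\sup_{t\le\tau}\big(\norm{\omega-\bar\omega}_{\cC^{-1/4}}+\norm{V}_{\cC^{-s}}\big)^p\lesssim\xi^{p/2}.
\]
Outside an event of probability $C\lambda^{-p}$, the sum of the two norms stays below $\lambda\sqrt\xi\le\xi^{1/4}$ on $[0,\tau]$. This forces $\tau=T$.
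\end{proof}

\subsection{Identification of the Young measure}
\begin{proof}[Proof of Theorem \ref{thm:young}]
In this proof constants may depend on $\eta$, $f$ and $\psi$. We write $\iint$ for the integral over $(0,T)\times\T^3$, and $\norm{\cdot}_*$ for the norm of $L^p_TL^p$.

\emph{Step 1: Reductions.} Let $\tau$ be as in the previous proof, so that $\PP(\tau=T)\to1$. We continue $B$ after $\tau$ as the solution of \eqref{lin} with $Z=0$ and
\[
F=\curl E,\qquad E=\mathbf 1_{[0,\tau]}(\alpha_\xi B+u\times B).
\]
Then $|E|\lesssim|B|$ and $\norm{F}_{\cC^{-3/2}}\lesssim1$. By \eqref{lin2} and \eqref{LP}, for $J<J'\le\infty$,
\begin{equation}\label{bands}
\norm{B}_*\lesssim1,\qquad\norm{B_{\le J'}-B_{\le J}}_*^2\lesssim2^{-\xi J}-2^{-\xi J'}+2^{-2J/p}.
\end{equation}
The first bound holds with any larger even exponent in place of $p$, once $\xi$ is small enough. By approximation, we may thus assume $f\in C_c^\infty(\R^3)$ and $\psi\in C_c^\infty((0,T)\times\T^3)$.

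Fix an integer $N$. For $1\le n\le N$ set
\[
z_n=\log\Big(1+\frac n{N\eta}\Big),\quad f_n=\cP_{z_n}f,\quad j_n=\Big\lceil\frac1\xi\log_2\frac Nn+\xi^{-1/2}\Big\rceil,\quad I_n=\iint\psi f_n(B_{\le j_n}).
\]
Thus $2^{-\xi j_n}\to n/N$ as $\xi\to0$. By \eqref{bands} and the bound $|f_1-f|\lesssim1/N$,
\begin{equation}\label{ends}
\limsup_{\xi\to0}\EE\Big|I_1-\iint\psi f(B)\Big|\lesssim N^{-1/2}.
\end{equation}
At the other end, $B_{\le J}\to\bar B_{\le J}$ in probability for each fixed $J$, by Theorem \ref{thm:mf}. Also $\limsup_{\xi\to0}\norm{B_{\le j_N}-B_{\le J}}_*\lesssim2^{-J/p}$. Hence $I_N\to\iint\psi f_N(\bar B)$ in probability, and this is the desired limit.

Write $X\approx X'$ if $\limsup_{\xi\to0}\EE|X-X'|\le CN^{-3/2}$, with $C$ independent of $n$ and $N$. It suffices to prove that $I_n\approx I_{n+1}$. We can then sum in $n$, use \eqref{ends}, and let $N\to\infty$.

\emph{Step 2: Separation of scales.} Fix $n<N$, and put
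\[
J=j_{n+1},\quad J'=j_n,\quad g=\lfloor\xi^{-1/3}\rfloor,\quad K=2^{J-g},\quad b=B_{\le J-g},\quad U=B_{\le J'}-B_{\le J}.
\]
By \eqref{bands}, both $\norm{B_{\le J}-b}_*$ and $\norm{B_{\le J'}-B_{\le J'-g}}_*$ tend to zero. Moreover $\limsup_{\xi\to0}\norm{U}_*\lesssim N^{-1/2}$.

Let $\Phi=\psi\,\phi(b)$, where $\phi$ is a first or second derivative of $f_n$. Then $\norm{\nabla b}_*+\norm{\nabla\Phi}_*\lesssim K$. If $G$ has spectrum in $\{|k|\ge2^j\}$, then $|\langle\Psi,G\rangle|\le2^{-j}\norm{\nabla\Psi}_{L^2}\norm{G}_{L^2}$ for every $\Psi$. We claim that, for a fixed symmetric matrix $S$,
\begin{equation}\label{sep}
\iint\Phi\,U\approx0,\qquad\iint\Phi\,B\cdot Sb\approx\iint\Phi\,S[b],\qquad\iint\Phi\,B\cdot SU\approx\iint\Phi\,S[U].
\end{equation}
For the first relation take $(\Psi,G)=(\Phi,U)$. For the second take $(\Phi b,B-B_{\le J})$. For the third, write $B-U=B_{\le J}+(B-B_{\le J'})$, and take the pairs $(\Phi b,U)$ and $(\Phi(B_{\le J'-g}-B_{\le J}),B-B_{\le J'})$. Each pairing is $O(2^{-g})$ in mean. The remaining terms contain one of the two differences which tend to zero.

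\emph{Step 3: Covariance of one band.} Let $q=\sum_{J<j\le J'}q^0_{j,S}$. This symbol has finite support and satisfies $|q|\lesssim\min\{4^{-J},2^{-J}|k|^{-1}\}$. The symbols $r_0,\dots,r_3$ of Lemma \ref{lem:balance} are therefore $O(2^{-J})$. We show that
\begin{equation}\label{null}
\EE\Big|\iint\Phi\,B\cdot(\cA q)B\Big|\lesssim2^{-g}.
\end{equation}

Put $\beta(t)=1+\norm{B(t)}_{L^p}$. The function $\Phi$ depends smoothly on finitely many Fourier modes of $B$. It\^o's formula gives $d\Phi=\Phi'dt+\sum_\iota\Phi_\iota\,dW^\iota$, and Bernstein's inequality gives
\begin{gather*}
\norm{\nabla\Phi}_{L^4}\lesssim K\beta,\qquad\norm{\Delta\Phi}_{L^4}+\norm{\Phi'}_{L^4}\lesssim K^2\beta^2,\\
\norm{\Phi_\iota}_{L^4}\lesssim\theta_{l_\iota}K\beta,\qquad\norm{\nabla\Phi_\iota}_{L^4}\lesssim\theta_{l_\iota}K^2\beta^2.
\end{gather*}
By Plancherel's identity and an integration by parts,
\begin{gather*}
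|\langle\Psi,B\cdot rB\rangle|\lesssim\sup|r|\,\norm{\Psi}_{L^4}\beta^2,\\
|\cB(\Psi,\curl G)|\lesssim\big(2^{-J}\norm{\Psi}_{L^4}+4^{-J}\norm{\nabla\Psi}_{L^4}\big)\norm{G}_{L^4}\beta.
\end{gather*}
The differential of $\langle\Phi,B\cdot qB\rangle$ is the right side of \eqref{balance} plus
\[
\langle\Phi',B\cdot qB\rangle\,dt+\sum_\iota\cB(\Phi_\iota,L_\iota B)\,dt+\sum_\iota\langle\Phi_\iota,B\cdot qB\rangle\,dW^\iota.
\]
Use the bounds above with $G=E$ and with $G=\sigma_\iota\times B$. Every drift term other than the one with $\cA q$ is $O(2^{-g}\beta^4)$, and so is the $\ell^2$ norm of the noise coefficients. There are no boundary terms, because $\psi$ has compact support in time. This proves \eqref{null}.

Summing \eqref{first} over $J<j\le J'$ gives, uniformly in $k$,
\[
\cA q=(\chi_{J'}-\chi_J)S-\sum_{J<j\le J'}d_j\chi_{j-1}\,\cG S+O(\xi).
\]
Here $\sum d_j=\log(\kappa_J/\kappa_{J'})$ tends to $z_{n+1}-z_n$, which is $O(1/N)$. Moreover $\norm{B_{\le j-1}-b}_*\lesssim N^{-1/2}+o(1)$, uniformly in these $j$. Thus \eqref{null} and \eqref{sep} imply
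\begin{equation}\label{cov}
\iint\Phi\,S[U]\approx(z_{n+1}-z_n)\iint\Phi\,(\cG S)[b].
\end{equation}

\emph{Step 4: Conclusion.} We apply Taylor's formula at $b$. The remainder is controlled by $\limsup_{\xi\to0}\EE\iint|U|^3\lesssim N^{-3/2}$, so
\[
I_n\approx\iint\psi\Big(f_n(b)+\nabla f_n(b)\cdot U+\tfrac12\nabla^2f_n(b)[U]\Big).
\]
The linear term is negligible by \eqref{sep}. For the quadratic term, expand $\nabla^2f_n$ in a basis of symmetric matrices and apply \eqref{cov}. By the definition of $\cL$,
\[
I_n\approx\iint\psi\,\big(f_n+(z_{n+1}-z_n)\cL f_n\big)(b).
\]
The function $\cL^2\cP_zf=\cP_z\cL^2f$ is bounded, so the integrand equals $\psi f_{n+1}(b)+O(N^{-2})$. Hence $I_n\approx I_{n+1}$.
\end{proof}

\appendix
\section{Local Well-Posedness of system \eqref{mhd}}\label{app:wp}
\begin{proof}[Proof of Theorem \ref{thm:wp}]
We use the truncation method, as in \cite{dBD}. Set
\[
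X_t(\omega)=\sup_{t'\le t}\norm{\omega(t')}_{\cC^{-1/4}},\qquad X'_t(B)=\sup_{t'\le t}\norm{B(t')}_{\cC^{-s}}+\norm{B}_{L^p((0,t)\times\T^3)}.
\]

\emph{Step 1: Truncated system.} Fix $R$ and $T$. Multiply the terms $\curl(\alpha_\xi\omega+u\times\omega)$ and $\curl(\alpha_\xi B+u\times B)$ by $\chi((X_t+X'_t)/R)$, and multiply the Lorentz term by $\chi(X_t'/R)$. Pathwise, the first two terms become bounded Lipschitz functions of $(\omega,B)$ for the norm $X_T+X'_T$, with values in $L^\infty(0,T;\cC^{-3/2})$. Since $L^{p/2}\subset\cC^{-1/8}$, the third becomes a bounded Lipschitz function of $B$ alone, with values in $L^{p/2}(0,T;\cC^{-17/8})$.

Given an adapted pair $(\omega,B)$, use these terms as forcings in \eqref{lin}. We solve the two linear equations by Proposition \ref{prop:lin}, with parameters $(1/4,p/2)$ for the vorticity and $(s,p)$ for the magnetic field. This defines a map on the Banach space of adapted pairs with continuous paths and $\EE(X_T+X'_T)<\infty$.

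\emph{Step 2: Contraction.} The linear estimates hold up to every bounded stopping time. By Lenglart's domination inequality \cite[Proposition IV.4.7]{RY}, when the initial datum is zero they remain true with the $L^1(\Omega)$ norm on both sides.

Suppose that two inputs agree up to time $t_0$, and let $h\le1$. Let $D$ and $D'$ be the expectations of $X_{t_0+h}$ and $X'_{t_0+h}$ of their difference. The corresponding quantities for the outputs satisfy
\[
D_{\rm out}\le C\big(h^{1/p}(D+D')+D'\big),\qquad D'_{\rm out}\le Ch^{1/p}(D+D'),
\]
with $C=C(R,\eta,\alpha)$. For small $h$, independent of $t_0$, the square of the map is thus a contraction. Proceeding in steps of length $h$, we obtain a unique solution of the truncated system on $[0,T]$. The same estimates give uniqueness up to any stopping time.

\emph{Step 3: Maximal solution.} Let $\tau_R$ be the first time at which $X_t+X'_t$ reaches $R$. The truncated solutions are consistent up to these times. They define the maximal solution on $[0,\tau^*)$, where $\tau^*=\lim_R\tau_R>0$.

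Stop in addition at $T$ and when $\norm{\omega}_{\cC^{-1/4}}$ reaches a level $M$. Corollary \ref{cor:B} then bounds the expectation of $X'$ uniformly in $R$. Hence $X'$ cannot blow up while $X$ stays bounded, which is the stated criterion.

For the kinematic system, omit the Lorentz term and the $L^p$ part of $X'$. Only \eqref{lin1} is then needed, and it holds for $\eta=0$.
\end{proof}

\section{Some Remarks on Dynamo Action and Intermittency}\label{app:phys}
\subsection{Growth of the mean field}
Since Theorem \ref{thm:mf} is uniform in $\eta$, a single noise produces an $\alpha$-effect in the nonlinear system at all large magnetic Reynolds numbers.

\begin{corollary}
Let $u_\ini=0$, and fix $B_\ini$, $\alpha$, $T$ and $\eps>0$. There are $\xi_1,\eta_1>0$ with the following property. For all $\xi\le\xi_1$, $\eta\in(0,\eta_1]$ and $\nu\in[0,1]$, with probability at least $1-\eps$, we have $\tau^*>T$ and
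\[
\sup_{t\le T}\Big(\norm{u}_{\cC^{3/4}}+\big\|B-e^{t(\Delta+\alpha\curl)}B_\ini\big\|_{\cC^{-s}}\Big)\le\eps.
\]
\end{corollary}

\begin{proof}
For $\eta=\vartheta=0$, system \eqref{mf} has the solution $(0,e^{t(\Delta+\alpha\curl)}B_\ini)$. The system is semilinear and uniformly parabolic. Its smooth solutions therefore depend continuously on $(\eta,\vartheta)$, uniformly in $\nu\in[0,1]$. Since $\vartheta\to0$ as $\eta\to0$, the claim follows from Theorem \ref{thm:mf}.
\end{proof}

For $\alpha>1$, the component of the field with $\curl B=B$ thus grows at a rate close to $\alpha-1$. If it is nonzero initially, it reaches any prescribed amplitude, for a suitable noise, in a time independent of the resistivity. This differs from the recent kinematic fast dynamos \cite{CSV,Row2}, which have smooth velocities and grow for all times. Here the time interval is finite and the noise is rough, but the Lorentz force is included. Since $W$ is prescribed, the corollary does not address the quenching of $\alpha$ in real turbulence.

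\subsection{Large values}
By \eqref{moments}, the Young measure of Theorem \ref{thm:young} satisfies
\[
\int_{\R^3}|b|^\gamma\,\mu(t,x,db)=(1+\Rm)^{\gamma(\gamma+3)/10}\,|\bar B(t,x)|^\gamma,\qquad\gamma>0.
\]
The ratio of the total magnetic energy to that of the mean field is exactly $1+\Rm$. The median amplification is only $(1+\Rm)^{3/10}$. For large $\Rm$, most of the energy is carried by values of size $\Rm^{7/10+o(1)}|\bar B|$, which occupy a fraction $\Rm^{-2/5+o(1)}$ of the volume.

\begin{thebibliography}{99}

\bibitem{ABL} A. Agresti, F. Butori, E. Luongo. Global smooth solutions by high mode Lie-transport noise for logarithmically hyperdissipative Navier--Stokes equations. arXiv:2606.28575, 2026.

\bibitem{ALM} N. V. Antonov, A. Lanotte, A. Mazzino. Persistence of small-scale anisotropies and anomalous scaling in a model of magnetohydrodynamics turbulence. \emph{Phys. Rev. E} 61, 6586--6605, 2000.

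\bibitem{AV} S. Armstrong, V. Vicol. Anomalous diffusion by fractal homogenization. \emph{Ann. PDE} 11, 2025.

\bibitem{BGM} M. Bagnara, F. Grotto, M. Maurelli. Anomalous regularization in Kazantsev--Kraichnan model. arXiv preprint, 2024.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BFL} F. Butori, F. Flandoli, E. Luongo. On the It\^o--Stratonovich diffusion limit for the magnetic field in a 3D thin domain. arXiv:2401.15701, 2024.

\bibitem{BFLT} F. Butori, F. Flandoli, E. Luongo, Y. Tahraoui. Background Vlasov equations and Young measures for passive scalar and vector advection equations under special stochastic scaling limits. arXiv:2407.10594, 2024.

\bibitem{BL} F. Butori, E. Luongo. Mean-field magnetohydrodynamics models as scaling limits of stochastic induction equations. arXiv:2406.07206, 2024.

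\bibitem{CSV} M. Coti Zelati, M. Sorella, D. Villringer. Smooth autonomous fast dynamo action on the three-torus. arXiv:2609.04153, 2026.

\bibitem{Dan} R. Danchin. Local theory in critical spaces for compressible viscous and heat-conductive gases. \emph{Comm. Partial Differential Equations} 26, 1183--1233, 2001.

\bibitem{dBD} A. de Bouard, A. Debussche. A stochastic nonlinear Schr\"odinger equation with multiplicative noise. \emph{Comm. Math. Phys.} 205, 161--181, 1999.

\bibitem{DGP} T. D. Drivas, L. Galeati, U. Pappalettera. Anomalous dissipation and regularization in isotropic Gaussian turbulence. arXiv:2509.10211, 2025.

\bibitem{Gal} L. Galeati. On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8, 833--868, 2020.

\bibitem{Holm} D. D. Holm. Variational principles for stochastic fluid dynamics. \emph{Proc. R. Soc. A} 471, 20140963, 2015.

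\bibitem{Kaz} A. P. Kazantsev. Enhancement of a magnetic field by a conducting fluid. \emph{Sov. Phys. JETP} 26, 1031--1034, 1968.

\bibitem{KlRo} N. Kleeorin, I. Rogachevskii. Effective Amp\`ere force in developed magnetohydrodynamic turbulence. \emph{Phys. Rev. E} 50, 2716--2730, 1994.

\bibitem{Kra} R. H. Kraichnan. Small-scale structure of a scalar field convected by turbulence. \emph{Phys. Fluids} 11, 945--953, 1968.

\bibitem{KrRa} F. Krause, K.-H. R\"adler. \emph{Mean-Field Magnetohydrodynamics and Dynamo Theory}. Pergamon Press, 1980.

\bibitem{LM} A. Lanotte, A. Mazzino. Anisotropic nonperturbative zero modes for passively advected magnetic fields. \emph{Phys. Rev. E} 60, R3483--R3486, 1999.

\bibitem{Luo} D. Luo. Regularization by transport noises for 3D MHD equations. \emph{Sci. China Math.} 66, 1375--1394, 2023.

\bibitem{Mof} H. K. Moffatt. Transport effects associated with turbulence with particular attention to the influence of helicity. \emph{Rep. Prog. Phys.} 46, 621--664, 1983.

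\bibitem{MOW} P. Morfe, F. Otto, C. Wagner. A critical drift-diffusion equation: connections to the diffusion on $\mathrm{SL}(2)$. arXiv preprint, 2024.

\bibitem{RY} D. Revuz, M. Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{RS} P. H. Roberts, A. M. Soward. A unified approach to mean field electrodynamics. \emph{Astron. Nachr.} 296, 49--64, 1975.

\bibitem{Row} K. Rowan. The Obukhov--Corrsin spectrum of passive scalar turbulence through anomalous regularization. arXiv:2512.02853, 2025.

\bibitem{Row2} K. Rowan. An AI-discovered smooth random fast dynamo on $\T^3$. arXiv:2608.20105, 2026.

\bibitem{RL} B. L. Rozovsky, S. V. Lototsky. \emph{Stochastic Evolution Systems}. Second edition, Springer, 2018.

\bibitem{Rud} G. R\"udiger. The influence of a uniform magnetic field of arbitrary strength on turbulence. \emph{Astron. Nachr.} 295, 275--283, 1974.

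\bibitem{Ver} M. Vergassola. Anomalous scaling for passively advected magnetic fields. \emph{Phys. Rev. E} 53, R3021--R3024, 1996.

\end{thebibliography}
\end{document}
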